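\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\def\p{\mathfrak{p}}
\def\xx{\boldsymbol{x}}
\def\H{\mathsf{H}}
\def\K{\mathsf{K}}
\def\D{\mathsf{D}}
\def\syz{\mathsf{\Omega}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\cok{\operatorname{\mathsf{Coker}}}
\def\im{\operatorname{\mathsf{Im}}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[Augmented resolutions and Koszul homology]{Augmented resolutions and reconstruction from Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13D02, 13D07, 13C60}
\thanks{{\em Key words and phrases.} Koszul complex, Koszul homology, syzygy, augmented resolution, null-homotopy}

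\begin{abstract}
Let $M$ be a finitely generated module over a commutative noetherian ring.
A theorem of Takahashi recovers $M$ from its Koszul homology on a suitable sequence, with an explicit count of the syzygies and extensions used.
We give a short proof of this theorem, including its most precise form.
The sequence acts null-homotopically on the augmented projective resolution of $M$, so the Koszul complex on that resolution splits, and the theorem is read off from one cokernel.
We also determine exactly which sequences are suitable.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A recurring step in the study of subcategories of modules is to build a module from modules supported on its nonfree locus.
For a single ring element this is done by splitting a pullback of the sequence that defines the first syzygy; see Herzog--Popescu \cite[Lemma 2.2]{HP}, Takahashi \cite[Lemma 2.1]{stcm} and Iyengar--Takahashi \cite[Remark 2.12]{IT}.
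Regular sequences are treated in \cite[Proposition 2.2]{stcm}; see also O'Carroll--Popescu \cite{OP}.
For arbitrary sequences, Dao--Takahashi \cite[Proposition 2.3]{sing} realize the module as a direct summand of its Koszul complex in the singularity category.

The following theorem of Takahashi \cite[Theorem 1.1]{T} treats arbitrary sequences in the module category itself.
The purpose of this paper is to give it a simpler proof.

\begin{thm}[Takahashi]\label{main}
Let $M$ be a finitely generated module over a commutative noetherian ring $R$, and suppose that $M$ is locally free on $\D(\xx)$, where $\xx=x_1,\dots,x_n\in R$.
Then for some $k>0$ the Koszul complex $\K(\xx^k,M)$ is equivalent to a complex
$$
(0\to N\to Q_{n-1}\to\cdots\to Q_0\to0)
$$
of finitely generated modules in which every $Q_i$ is projective and $N$ has $M$ as a direct summand.
Consequently, $n$ syzygies, $n$ extensions and one direct summand suffice to build $M$ from $\H_0(\xx^k,M),\dots,\H_n(\xx^k,M)$.
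\end{thm}

Takahashi derives this from a more precise statement \cite[Theorem 3.1]{T}, which lists all the terms of the complex.
We prove that statement too, as Theorem \ref{gen}.
The proof in \cite{T} constructs the complex by induction on $n$.
Each stage forms a pullback, splits it by computing an Ext module between direct sums of syzygies, and rebuilds the top of the complex.

We write the complex down at once, as a truncation of $\K(\xx,R)\otimes P$ for a projective resolution $P$ of $M$.
Only its top term has to be identified, and for this we replace $P$ by the augmented resolution
$$
C=(\cdots\to P_1\to P_0\to M\to0).
$$
The replacement changes nothing in degrees $n$ and above.
Its advantage is that an element killing $\Ext_R^1(M,\syz M)$ is null-homotopic on $C$, whereas it is null-homotopic on $P$ only if it kills $M$.
The mapping cone of a null-homotopic map splits, so $\K(\xx,R)\otimes C$ is a direct sum of shifts of $C$, and the top term is a direct sum of syzygies.
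No pullbacks, higher Ext modules or derived categories enter.

The individual ingredients are standard, and splitting off one Koszul factor at a time is the idea behind \cite[Proposition 2.3]{sing}.
What we contribute is to perform this splitting on $C$, where it is an isomorphism of complexes and so keeps track of degrees.
We know of no earlier proof of Theorem \ref{main} along these lines.

The same complex $\K(\xx,R)\otimes P$ yields a converse.

\begin{cor}\label{exp}
An integer $k>0$ satisfies the conclusion of Theorem \ref{main} if and only if $x_1^k,\dots,x_n^k$ annihilate $\Ext_R^1(M,\syz M)$.
\end{cor}

Section \ref{basic} fixes notation.
Section \ref{split} contains the whole proof of Theorem \ref{main}.
Section \ref{conv}, on which that proof does not depend, establishes Corollary \ref{exp}.

\section{Basic notions}\label{basic}

Here we collect the notation and the two textbook facts used in the next section.

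\begin{conv}
From now on $R$ is a commutative noetherian ring, modules are finitely generated, and $\otimes$ means $\otimes_R$.
A complex $C$ has differentials $d=d_i^C:C_i\to C_{i-1}$ and may be unbounded.
\end{conv}

\begin{dfn}
(1) The {\em shift} $C[j]$ of a complex $C$ has $C_{i-j}$ in degree $i$ and differential $(-1)^jd$.
Two complexes are {\em equivalent} if a zigzag of quasi-isomorphisms joins them.
An element $x\in R$ is {\em null-homotopic on $C$} if $x=dh+hd$ for some $R$-linear maps $h:C_i\to C_{i+1}$.\\
(2) Let $P$ be a projective resolution of a module $M$, with augmentation $\pi:P_0\to M$.
The {\em syzygies} of $M$ are $\syz^jM=\cok d_{j+1}^P$ for $j\ge0$.
Thus $\syz^0M\cong M$, and $\syz M=\syz^1M$ is isomorphic to the kernel of $\pi$.
They depend on $P$ only up to projective summands.
The {\em augmented resolution} is the complex $(\cdots\to P_1\to P_0\xrightarrow{\pi}M\to0)$ with $M$ in degree $-1$.\\
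(3) For $x\in R$ let $\K(x,R)=(0\to R\xrightarrow{x}R\to0)$, in degrees $1$ and $0$.
For $\xx=x_1,\dots,x_n$ the {\em Koszul complex} is
$$
\K(\xx,M)=\K(x_1,R)\otimes\cdots\otimes\K(x_n,R)\otimes M,
$$
and $\H_i(\xx,M)$ is its $i$-th homology.
We write $\xx^k=x_1^k,\dots,x_n^k$.\\
(4) The set of prime ideals that do not contain the ideal $(\xx)$ is denoted by $\D(\xx)$.
A module $M$ is {\em locally free on $\D(\xx)$} if $M_\p$ is $R_\p$-free for each $\p\in\D(\xx)$.
\end{dfn}

\begin{rem}\label{facts}
(1) Two chain endomorphisms of a projective resolution of $M$ that induce the same map on $M$ are homotopic \cite[Theorem 2.2.6]{W}.\\
(2) The functor $\K(\xx,R)\otimes-$ preserves quasi-isomorphisms.
Indeed, each $\K(x_p,R)\otimes-$ forms the mapping cone of $x_p$, and the five lemma applies.
\end{rem}

\section{Splitting of the Koszul complex}\label{split}

We begin with the precise form of the reconstruction theorem, from which the rest of this section follows.

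\begin{thm}\label{gen}
Let $M$ be a module with projective resolution $P$, and let $\xx=x_1,\dots,x_n$ be elements of $R$ that annihilate $\Ext_R^1(M,\syz M)$.
Then there is a quasi-isomorphism $X\to\K(\xx,M)$ from a complex $X=(0\to X_n\to\cdots\to X_0\to0)$ with
$$
X_i\cong\bigoplus_{j=0}^iP_j^{\oplus\binom{n}{i-j}}\quad(0\le i<n),
\qquad
X_n\cong\bigoplus_{j=0}^n(\syz^jM)^{\oplus\binom{n}{j}}.
$$
\end{thm}

\begin{proof}
Put $K=\K(\xx,R)$, and let $C$ be the augmented resolution.

(1) {\em Each $x=x_p$ is null-homotopic on $C$.}
The exact sequence
$$
\Hom_R(M,P_0)\to\Hom_R(M,M)\to\Ext_R^1(M,\syz M)
$$
gives a map $s:M\to P_0$ with $\pi s=x$.
View $s\pi$ as a chain endomorphism of $P$ concentrated in degree $0$.
It induces $x$ on $M$, so $x-s\pi=dh+hd$ on $P$ for some $h$ by Remark \ref{facts}(1).
Extending $h$ by $s:C_{-1}\to C_0$, we get $x=dh+hd$ on $C$.

(2) {\em The complex $K\otimes C$ splits.}
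Suppose that $x=dh+hd$ on a complex $D$.
The complex $\K(x,R)\otimes D$ has terms $D_i\oplus D_{i-1}$ and differential $(a,b)\mapsto(da+xb,-db)$.
Since $da+xb-hdb=d(a+hb)$, the bijection $(a,b)\mapsto(a+hb,b)$ is an isomorphism of complexes
$$
\K(x,R)\otimes D\cong D\oplus D[1].
$$
By (1) this applies to every $x_p$ and every direct sum $D$ of shifts of $C$.
Using it once for each factor of $K$, we obtain
\begin{equation}\label{iso}
K\otimes C\cong\bigoplus_{j=0}^nC[j]^{\oplus\binom{n}{j}}.
\end{equation}

(3) {\em Truncation.}
Put $T=K\otimes P$ and
$$
X=(0\to\cok d_{n+1}^T\to T_{n-1}\to\cdots\to T_0\to0).
$$
The terms $T_i=\bigoplus_jK_{i-j}\otimes P_j$ with $i<n$ are as stated.
The map $T\to K\otimes M=\K(\xx,M)$ is a quasi-isomorphism by Remark \ref{facts}(2).
Its target vanishes above degree $n$, so it induces a quasi-isomorphism $X\to\K(\xx,M)$.
Finally, $T$ is the quotient of $K\otimes C$ by the subcomplex $K\otimes M[-1]$, which vanishes in degrees $\ge n$.
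Hence $T$ and $K\otimes C$ have the same differential $d_{n+1}$, and \eqref{iso} gives
$$
X_n=\cok d_{n+1}^{K\otimes C}
\cong\bigoplus_{j=0}^n(\cok d_{n-j+1}^C)^{\oplus\binom{n}{j}}
=\bigoplus_{j=0}^n(\syz^{n-j}M)^{\oplus\binom{n}{j}}.
$$
Replacing $j$ by $n-j$ finishes the proof.
\end{proof}

The operations are counted by passing to cokernels in $X$, as in \cite[Corollary 3.2(2)]{T}.

\begin{cor}\label{count}
Under the hypotheses of Theorem \ref{gen} there are exact sequences
$$
0\to\H_i(\xx,M)\to E_i\to\syz E_{i-1}\to0\qquad(1\le i\le n),
$$
where $E_0=\H_0(\xx,M)$ and $E_n$ has $M$ as a direct summand.
\end{cor}

\begin{proof}
Put $E_i=\cok d_{i+1}^X$.
Then $E_0=\H_0(\xx,M)$, and $E_n=X_n$ has the summand $\syz^0M\cong M$.
For $1\le i\le n$, the differential induces a surjection $E_i\to\im d_i^X$ with kernel $\H_i(X)\cong\H_i(\xx,M)$.
The module $\im d_i^X$ is the kernel of the surjection $X_{i-1}\to E_{i-1}$, and $X_{i-1}$ is projective, so it is a first syzygy of $E_{i-1}$.
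\end{proof}

\begin{rem}
(1) The hypothesis of \cite[Theorem 3.1]{T} is that $x_p\Ext_R^q(M,\syz^rM)=0$ for all $1\le q,r\le p\le n$.
Theorem \ref{gen} uses only the case $q=r=1$, and so it contains that theorem.
The two hypotheses are in fact equivalent by \cite[Lemma 2.14]{IT}, but we do not need this.\\
(2) If $\xx$ is regular on $M$, then $X$ is a resolution of $M/\xx M$.
Hence $\bigoplus_{j=0}^n(\syz^jM)^{\oplus\binom{n}{j}}$ is an $n$-th syzygy of $M/\xx M$, which is \cite[Corollary 3.2(1)]{T}.\\
(3) The proof of Theorem \ref{gen} is valid for any module over any commutative ring.
Finiteness is used only in the next lemma.
\end{rem}

It remains to choose the exponent.
Since only one Ext module is involved, we can do without the uniform annihilation result quoted in the proof of \cite[Lemma 3.4]{T}.

\begin{lem}\label{power}
If $M$ is locally free on $\D(\xx)$, then $\xx^k$ annihilates $\Ext_R^1(M,\syz M)$ for all large $k$.
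\end{lem}

\begin{proof}
This Ext module is finitely generated, and its localization at each prime in $\D(\xx)$ is zero.
So every prime containing its annihilator contains $\xx$; that is, each $x_p$ lies in the radical of the annihilator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $k$ as in Lemma \ref{power}, and apply Theorem \ref{gen} and Corollary \ref{count} to $\xx^k$.
\end{proof}

\section{Determination of the exponents}\label{conv}

We now show that the hypothesis of Theorem \ref{gen} cannot be weakened.
Corollary \ref{exp} is the following theorem applied to $\xx^k$.

\begin{thm}\label{iff}
For a module $M$ and a sequence $\xx=x_1,\dots,x_n$ in $R$, the two conditions below are equivalent.
\begin{enumerate}[\rm(1)]
\item
Each $x_p$ annihilates $\Ext_R^1(M,\syz M)$.
\item
$\K(\xx,M)$ is equivalent to a complex $(0\to N\to Q_{n-1}\to\cdots\to Q_0\to0)$ in which every $Q_i$ is projective and $N$ has $M$ as a direct summand.
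\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{gen} shows that (1) implies (2).
Assume (2).
Splicing in a projective resolution of $N$, we get a complex $Q=(\cdots\to Q_n\to Q_{n-1}\to\cdots\to Q_0\to0)$ of projective modules equivalent to $\K(\xx,M)$, and hence to $T=\K(\xx,R)\otimes P$, where $P$ is a projective resolution of $M$.
Equivalent bounded below complexes of projective modules are homotopy equivalent \cite[\S10.4]{W}, so
$$
\Ext_R^1(N,\syz M)\cong\H^{n+1}(\Hom_R(Q,\syz M))\cong\H^{n+1}(\Hom_R(T,\syz M)).
$$
Each $x_p$ is null-homotopic on $\K(x_p,R)$, hence on $T$.
It therefore annihilates $\Ext_R^1(N,\syz M)$, and with it the direct summand $\Ext_R^1(M,\syz M)$.
\end{proof}

\begin{rem}
Local freeness is also necessary in Theorem \ref{main}.
Indeed, if the conclusion holds for some $k$, then $\Ext_R^1(M,\syz M)_\p=0$ for all $\p\in\D(\xx)$ by Theorem \ref{iff}.
The surjection $P_0\to M$ then splits after localizing at $\p$, so $M_\p$ is free.
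\end{rem}

\end{document}
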